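\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\dB}{\mathrm{d}_B}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eone}{\mathbf{e}_1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Cost of Vectorizing Persistence Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine, up to logarithmic factors, how well persistence diagrams can be represented by vectors.
  For diagrams with at most $n$ points on a grid of polynomial size, every map into every $d$-dimensional normed space distorts the bottleneck distance by $\Omega(\sqrt{n/\log d}\,/\log n)$.
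  For every $d$ between a fixed polynomial in $n$ and $2^n$, some map achieves $O(\sqrt{n/\log d}\,\log\log d)$.
  Thus polynomially many coordinates force distortion $n^{1/2-o(1)}$, and distortion $n^{o(1)}$ forces $\exp(n^{1-o(1)})$ coordinates.
  This holds even for the sup norm, which escapes the known obstructions to Hilbert space embeddings.
  The lower bound comes from one explicit distribution on pairs of diagrams that differ in a single point, so it also applies to vectorizations learned from data.
  The main idea is to place a flat torus in the space of diagrams and to smooth the vectorization by the heat flow on this torus.
  The upper bound construction also gives randomized sketches of $\tilde O(1+n/K^2)$ bits that determine the bottleneck distance to a query diagram within a factor of $K$, which is optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

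A \emph{persistence diagram} (PD) summarizes the shape of a data set by a multiset of points in the plane.
Small changes to the data move the PD only slightly in the \emph{bottleneck distance}~\cite{cohensteiner}.
However, this distance is defined by a matching problem, and most tools for indexing and learning expect vectors.
So, it is common to \emph{vectorize} PDs, that is, to map them into a normed space.
Many vectorizations are known to be \emph{stable}, meaning that they do not increase distances.
It is much less clear whether a stable vectorization can also keep distant diagrams apart.

It is known that Hilbert spaces cannot do so, because a PD with $n$ points can simulate a vector in $\ell_\infty^n$.
This obstruction suggests only that one should change the norm.
The bottleneck distance is a maximum, and its closest relatives embed perfectly in the sup norm.
For $n$ points on a line, sorting is an isometry into $\ell_\infty^n$.
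For the Hausdorff distance on a grid, the distance function is an isometry with one coordinate per grid point.
One might therefore hope that polynomially many well-chosen features, compared in a well-chosen norm, would approximate the bottleneck distance.

In this paper, we show that they cannot, and we find the tradeoff between dimension and distortion.
Consider PDs with at most $n$ points and integer coordinates between $0$ and $n^2$.
Let $K(n,d)$ be the least distortion of a map from these PDs into a normed space of dimension $d$, where both the map and the norm are arbitrary.
We prove that, for large $n$ and $n^3\le d\le 2^n$,
\[
  \frac{c}{\log n}\sqrt{\frac{n}{\log d}}
  \;\le\; K(n,d) \;\le\;
  C\sqrt{\frac{n}{\log d}}\,\log\log d .
\]
These are Corollary~\ref{cor:distortion} and Theorem~\ref{thm:upper}.
The lower bound holds for every $d\ge 2$.
It says that constant distortion requires $\exp(\Omega(n/\log^2 n))$ coordinates to describe objects with only $2n$ parameters.
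We know of no earlier superpolynomial lower bound on the dimension in this setting.
The same proof shows that each fixed $L_q$ space with $2\le q<\infty$ requires distortion $n^{1/2-o(1)}$, whatever its dimension.
It also gives polynomial lower bounds for the $p$-Wasserstein distance whenever $p>2$.

Our approach is to draw a flow network in the plane and to turn each edge into a conveyor belt of points.
An integer circulation only permutes the points, so the resulting diagrams are parameterized by a torus.
Moving one point from the source of the network to its sink changes the diagram by a large bottleneck distance.
Yet the only characters of the torus that respond strongly to this move have very high frequency.
A small amount of noise damps them exponentially, and a $d$-dimensional norm can amplify what is left by at most $\sqrt d$.

Our motivation comes from the work of Sheehy and Sheth~\cite{sheehysheth}, who preprocess diagrams so that a proximity search can discard distant candidates without computing a matching.
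Our lower bound limits every such filter that compares precomputed stable features.
On our pairs, any one feature certifies a $1/K$ fraction of the true distance with probability $O(\exp(-cn/(K\log n)^2))$.
Randomized sketches do exponentially better.
We show in Theorem~\ref{thm:sketch} that about $n/K^2$ bits per diagram are necessary and sufficient for a $K$-approximation.
Up to logarithmic factors, the quantity $n/K^2$ is thus both the length of the best sketch and the \emph{logarithm} of the dimension of the best vectorization.

\section{Background}
\label{sec:background}

Distances in the plane are measured in the $\ell_\infty$-norm.
The letters $c$ and $C$ denote positive absolute constants whose values may change from line to line.

A PD is a finite multiset of points $(z_1,z_2)\in\R^2$ with $z_1<z_2$.
The \emph{diagonal} is the line $z_1=z_2$.
A \emph{listing} of a PD is a tuple made of its points, with multiplicity and in any order, together with any finite number of diagonal points.
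The bottleneck and $p$-Wasserstein distances are
\[
  \dB(A,B) := \min_{a,b}\max_i \|a_i-b_i\|_\infty
  \quad\text{and}\quad
  W_p(A,B) := \min_{a,b}\Big(\sum_i \|a_i-b_i\|_\infty^p\Big)^{1/p},
\]
where $a$ and $b$ range over listings of $A$ and $B$ of equal length.
If each diagram has at most $n$ points, then listings of length $2n$ suffice, and so
\begin{equation}\label{eq:wp}
  \dB \le W_p \le (2n)^{1/p}\,\dB .
\end{equation}

Let $\DD_{n,\Delta}$ be the set of PDs with at most $n$ points and all coordinates in $\{0,\ldots,\Delta\}$, with the metric $\dB$.
It has at most $(\Delta+1)^{2n}$ elements, and its nonzero distances lie between $1/2$ and $\Delta/2$.
\emph{Throughout, we assume that $n\ge 88$ and $\Delta\ge n^2$.}

\subsection{Normed Spaces}

All normed spaces are real.
A map $F$ from a set of PDs to a normed space is \emph{stable} if $\|F(A)-F(B)\|\le \dB(A,B)$ for all $A$ and $B$.
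It has \emph{distortion} at most $K$ if, after rescaling, it is stable and satisfies $\|F(A)-F(B)\|\ge \dB(A,B)/K$ for all $A$ and $B$.

We use three classical results.
\begin{itemize}
  \item \emph{John's theorem}~\cite{john}. Every $d$-dimensional normed space has a Euclidean norm $|\cdot|$ with $|y|\le\|y\|\le\sqrt d\,|y|$.
  \item \emph{The Riesz--Thorin theorem.} An operator with norm at most $M_2$ on $L_2$ and at most $M_\infty$ on $L_\infty$ (over complex scalars) has norm at most $M_2^{2/q}M_\infty^{1-2/q}$ on $L_q$ for $q\ge2$.
  \item \emph{The Johnson--Lindenstrauss lemma}~\cite{jl}. For any $M\ge 2$ vectors in a Hilbert space and any $0<\e<1$, there is a linear map $\Pi$ into $\R^k$ with $k=O(\e^{-2}\log M)$ such that any two of the vectors satisfy $|\langle \Pi x,\Pi y\rangle-\langle x,y\rangle|\le\e\|x\|_2\|y\|_2$.
\end{itemize}

\section{Related Work}
\label{sec:relatedwork}

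Well-known vectorizations include the persistence landscapes of Bubenik~\cite{bubenik15,bubenik26}, the persistence images of Adams et al.~\cite{adams}, the tropical coordinates of Kali\v{s}nik~\cite{kalisnik}, and the learned features of Hofer et al.~\cite{hofer}.
Guarantees in both directions are rarer.
Mitra and Virk~\cite{mitravirk21,mitravirk24} embed PDs with $n$ points coarsely into Hilbert space, using distances to landmark diagrams, and Majhi et al.~\cite{majhi} improve their bounds.
Bate and Garcia Pulido~\cite{bate} give a bi-Lipschitz embedding into Hilbert space with distortion depending on $n$.

On the negative side, Bubenik and Wagner~\cite{bubenikwagner} and Mitra and Virk~\cite{mitravirk21} show that PDs of unbounded size do not embed coarsely into Hilbert space.
Wagner~\cite{wagner} extends this to $W_p$ for $p>2$.
The hard families of $n$-point diagrams in these arguments are isometric to subsets of $\ell_\infty^n$ or $\ell_p^n$, so they have perfect vectorizations in dimension $n$.
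For $L_q$ targets, subsets of $\ell_\infty^n$ give lower bounds of order $n^{1/q}$~\cite{cotype} and no more.
Carri\`ere and Bauer~\cite{carrierebauer} use a packing argument to show that PDs with real coordinates have no bi-Lipschitz embedding in finite dimension, even for $n=1$.
This is why we fix a grid.
On the grid, packing arguments cannot prove a dimension bound larger than $O(n\log\Delta)$.
Matou\v{s}ek~\cite{matousek} and Naor~\cite{naor} prove dimension lower bounds against arbitrary norms for general finite metrics and for expanders.

Sheehy and Sheth~\cite{sheehysheth} use greedy permutations to approximate a PD by one with few distinct points.
Their sketches have additive error and give fast lower bounds through the Hausdorff distance.
Fasy et al.~\cite{fasy} answer approximate nearest neighbor queries within a constant factor by storing $2^{O(n)}$ roundings of each diagram at each scale.
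Bar-Yossef et al.~\cite{bjks} prove the communication lower bound for $\ell_\infty^n$ from which the optimality of our sketches follows.

Several of our tools are adapted from other settings.
Khot and Naor~\cite{khotnaor} use Fourier analysis to prove that certain quotients and flat tori embed poorly in $L_1$ and $L_2$.
Mendel and Naor~\cite{superexpanders} study the decay of vector-valued functions of high frequency under the heat flow.
Andoni et al.~\cite{ann} use finely subdivided curves to move mass cheaply in Wasserstein spaces.
Our drawing is a variant of the H-tree layout (see~\cite{leiserson}).
The torus is related to the repeated odd cycle game, and our rounding is an $L_q$ analogue of the square-root-of-density method used for that game by Raz~\cite{raz} and by Kindler et al.~\cite{korw}.
Reducing rank by a random projection of a factorization is standard (see~\cite{leeshraibman}).
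The sketch uses correlated sampling and hashing as in Braverman and Rao~\cite{bravermanrao}, with exponential clocks as in Li and El Gamal~\cite{lielgamal}.

\section{From Flows to Persistence Diagrams}
\label{sec:flows}

This section constructs the hard family of diagrams.
Let $N\ge8$ be a power of two.
A \emph{block} is a dyadic interval of $\{1,\ldots,N\}$.
The $2N-1$ blocks form a complete binary tree.
For $x\in\R^N$, let
\[
  x(I):=\sum_{i\in I}x_i
  \qquad\text{and}\qquad
  \|x\|_* := \max_{\text{blocks } I}\frac{|x(I)|}{\sqrt{|I|}} .
\]
We will also use the slab, the hyperplane, and the lattice
\[
  \Omega:=\Big\{x : 0\le\sum_i x_i\le1\Big\},\qquad
  H:=\Big\{x:\sum_i x_i=0\Big\},\qquad
  \Lambda:=H\cap\Z^N .
\]
We write $\eone$ for the first standard basis vector and $\one$ for the all-ones vector.

\paragraph*{The Network}

The network has two vertices $s_I$ and $t_I$ for each block $I$.
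Whenever $I$ is a child of $J$, it has directed edges $s_J\to s_I$ and $t_I\to t_J$, both with \emph{label} $I$.
Whenever $I$ is a singleton, it has an edge $s_I\to t_I$ with label $I$, called a \emph{bridge}.
So, it consists of two binary trees joined at their leaves.
We call their roots $s$ and $t$.
The following drawing keeps the two trees apart.
Edges of the same tree are allowed to overlap.

\begin{lemma}\label{lem:drawing}
  The network can be drawn in $[0,25\sqrt N]^2$, above the diagonal and at distance at least $1$ from it, with each edge $e$ drawn as a curve $\gamma_e:[0,1]\to\R^2$ from its tail to its head, so that the following hold.
  Here $S$ and $T$ denote the drawings of the trees rooted at $s$ and $t$.
  \begin{enumerate}
    \item[(a)] If $e$ has label $I$, then $\gamma_e$ is $18\sqrt{|I|}$-Lipschitz.
    \item[(b)] The sets $S$ and $T$ are at distance at least $1$, and so are any two bridges.
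    \item[(c)] If $e$ is a bridge, then $\gamma_e(u)$ is at distance at least $u$ from $S$ and at least $1-u$ from $T$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We draw the part of the network belonging to a block $J$ and its descendants in a closed rectangle $Q_J$ with integer corners.
  The vertex $s_J$ is the upper left corner and $t_J$ is the lower right corner.
  If $J$ is a singleton, then $Q_J$ is a unit square and the bridge is its diagonal.

  Otherwise, place the rectangles of the two children with a gap of $1$ between them, side by side if $\log_2|J|$ is odd and one above the other if it is even.
  Let $Q_J$ be their bounding box, enlarged by $1$ on all four sides.
  Let $I$ be either child.
  In the side by side case, the edge $s_J\to s_I$ follows the top of $Q_J$ and then goes one unit down, and the edge $t_I\to t_J$ goes one unit down and then follows the bottom of $Q_J$.
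  In the other case, $s_J\to s_I$ follows the left side of $Q_J$ and then goes one unit right, and $t_I\to t_J$ goes one unit right and then follows the right side.
  All edges are parameterized at constant speed.

  The new edges of $S$ avoid the new edges of $T$, and the new edges meet the children's rectangles only at their endpoints.
  By induction, $S$ and $T$ are disjoint unions of unit grid edges.
  Moreover, the squares of the singletons are pairwise disjoint, and such a square $Q_I$ meets $S$ only at $s_I$ and meets $T$ only at $t_I$.
  Disjoint grid edges and grid squares are at distance at least $1$, which gives (b).
  A grid edge of $S$ either is disjoint from such a square $Q_I$ or leaves $s_I$ upward or to the left.
  In both cases, it is at distance at least $u$ from the point $s_I+(u,-u)$.
  The argument for $T$ is symmetric, and this gives (c).

  One step of the construction changes the side lengths $(w,w')$ to $(2w+3,w'+2)$.
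  So, two steps change the longest side from $\ell$ to at most $2\ell+7$.
  It follows that the longest side of $Q_J$ is at most $8\cdot 2^j-7$ if $|J|=4^j$, and at most $16\cdot2^j$ if $|J|=2\cdot4^j$.
  In both cases it is at most $12\sqrt{|J|}$.
  An edge with label $I$ therefore has length at most $12\sqrt{2|I|}+1\le18\sqrt{|I|}$, which gives (a).
  Finally, if the outermost rectangle has width $w$, we place its lower left corner at $(0,w+2)$.
\end{proof}

\paragraph*{Conveyor Belts}

A vector $x\in\Omega$ defines a flow by $x_e:=x(I)$, where $I$ is the label of $e$.
This flow is conserved at every vertex other than $s$ and $t$.
Write $\{y\}=y-\lfloor y\rfloor$.
The diagram $D(x)$ consists of
\begin{itemize}
  \item the points $\gamma_e\big((j+\{x_e\})/|I|\big)$ for $j=0,\ldots,|I|-1$, for each edge $e$ with label $I$, and
  \item a \emph{pile} of $1+\sum_{e\text{ into }v}\lfloor x_e\rfloor-\sum_{e\text{ out of }v}\lfloor x_e\rfloor$ points at each vertex $v$.
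\end{itemize}
The piles have nonnegative size.
At a leaf the size is $1$.
At the other vertices besides the roots, this follows from $\lfloor y+y'\rfloor-\lfloor y\rfloor-\lfloor y'\rfloor\in\{0,1\}$.
At the roots, it follows because $0\le y+y'\le1$ implies $|\lfloor y\rfloor+\lfloor y'\rfloor|\le1$.
Each floor appears in one pile with each sign, so the total number of points is
\begin{equation}\label{eq:count}
  2N\log_2N+N+2(2N-1)\;\le\;2N\log_2N+5N,
\end{equation}
regardless of $x$.

The spacing on an edge with label $I$ is $O(1/\sqrt{|I|})$.
This is just fine enough to carry the sum of $|I|$ independent random flows without moving the points much farther than those on a single bridge.

\begin{lemma}\label{lem:diagrams}
  The diagrams $D(x)$ have the following properties.
  \begin{enumerate}
    \item[(a)] For $x,x'\in\Omega$, we have $\dB(D(x),D(x'))\le18\|x-x'\|_*$.
    \item[(b)] For $x\in\Omega$ and $z\in\Lambda$, we have $D(x+z)=D(x)$.
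    \item[(c)] For $x\in H$, the diagram $D(x+\eone)$ is obtained from $D(x)$ by moving one point from $s$ to $t$, and $\dB(D(x),D(x+\eone))\ge1/2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), travel along the segment from $x$ to $x'$ in unit time.
  The floors change at only finitely many times.
  Between these times, the piles are fixed and, by Lemma~\ref{lem:drawing}(a), a point on an edge with label $I$ moves at speed at most
  \[
    18\sqrt{|I|}\cdot\frac{|x(I)-x'(I)|}{|I|}\le18\|x-x'\|_* .
  \]
  It remains to check that the multiset does not jump.
  As the flow on $e$ approaches an integer from below, the points on $e$ approach $\gamma_e(1/|I|),\ldots,\gamma_e(1)$.
  At the integer itself, they are $\gamma_e(0),\ldots,\gamma_e(1-1/|I|)$.
  So, the edge loses a point at its head and gains one at its tail.
  At the same moment, the floor increases by one, which adds a point to the pile at the head and removes one from the pile at the tail.
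  These changes cancel, separately for each edge.
  Nothing jumps when an integer is approached from above.

  If $z\in\Z^N$, then adding $z$ to $x$ leaves the fractional parts unchanged and adds $z_e$ to each floor.
  By flow conservation, the only effect is to move $\sum_i z_i$ points from the pile at $s$ to the pile at $t$.
  This proves (b) and the first part of (c).

  For the second part, color a point of either diagram red if it lies on $S$ or if it is $\gamma_e(u)$ for a bridge $e$ and $u\le1/2$.
  Color all other points blue.
  Each bridge carries just one point outside the piles, and it is in the same place in both diagrams.
  So, by Lemma~\ref{lem:drawing}, every red point is at distance at least $1/2$ from every blue point and from the diagonal.
  A matching of cost less than $1/2$ would therefore pair the red points of the two diagrams.
  This is impossible, because $D(x)$ has one more red point than $D(x+\eone)$.
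\end{proof}

\section{Smoothing on a Torus}
\label{sec:torus}

By Lemma~\ref{lem:diagrams}, a stable vectorization gives a Lipschitz function on $\Omega$ that is periodic with respect to $\Lambda$.
In this section, we show that such a function can hardly distinguish $x$ from $x+\eone$.

Fix a real number $q\ge2$.
In this section and the next, the space $Y$ and the exponent $r$ are of one of the following two kinds.
\begin{enumerate}
  \item[(i)] $Y$ is any normed space of dimension at most $\eu^q$, and $r=2$.
  \item[(ii)] $Y$ is an $L_q$ space of any dimension, and $r=q$.
\end{enumerate}
Let $\T:=H/\Lambda$, with its uniform probability measure.
For a bounded measurable function $f:\T\to Y$, let $\|f\|_r:=(\E_{x\in\T}\|f(x)\|^r)^{1/r}$.
Operator norms in this section refer to this norm.

We use two commuting operators, a translation and the heat flow:
\[
  Uf(x):=f(x+\eone-\one/N)
  \qquad\text{and}\qquad
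  P_\tau f(x):=\E f(x+\sqrt\tau\,g),
\]
where $g$ is a standard Gaussian vector in $H$.
Note that $\eone-\one/N\in H$ and $P_\tau P_{\tau'}=P_{\tau+\tau'}$.

\subsection{Frequencies}

The torus $\T$ is a closed subgroup of $\R^N/\Z^N$, so each of its characters has the form $\chi_w(x)=\eu^{2\pi i\langle w,x\rangle}$ with $w\in\Z^N$.
Let $\bar w$ be the mean of the coordinates of $w$, and let $\theta_w\in(-1/2,1/2]$ be congruent to $-\bar w$ modulo $1$.
Then $U\chi_w=\eu^{2\pi i\theta_w}\chi_w$.
The next lemma says that any character moved by $U$ is strongly damped by the heat flow.

\begin{lemma}\label{lem:damping}
  For every $w\in\Z^N$, we have $P_\tau\chi_w=\kappa\chi_w$ with $0<\kappa\le\exp(-\pi^2\tau N|\theta_w|)$.
\end{lemma}
\begin{proof}
  The projection of $w$ to $H$ is $w-\bar w\one$, so $\kappa=\exp(-2\pi^2\tau\sum_i(w_i-\bar w)^2)$.
  Let $k=\lfloor\bar w\rfloor$.
  Each $w_i$ is an integer, so $(w_i-k)(w_i-k-1)\ge0$.
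  Averaging over $i$ gives
  \[
    \frac1N\sum_i(w_i-\bar w)^2\ge(\bar w-k)(k+1-\bar w)=|\theta_w|(1-|\theta_w|)\ge\frac{|\theta_w|}2 . \qedhere
  \]
\end{proof}

The characters with small $|\theta_w|$ are handled by the following standard form of Bernstein's inequality.

\begin{lemma}\label{lem:bernstein}
  For $0<\lambda\le1/4$, there are real numbers $(c_k)_{k\in\Z}$ such that $\sum_k|c_k|\le C\lambda$ and $\sum_kc_k\eu^{2\pi ik\theta}=\eu^{2\pi i\theta}-1$ whenever $|\theta|\le\lambda$.
\end{lemma}
\begin{proof}
  Let $\omega$ be the even function on $[-1/2,1/2]$ that is $1$ for $|\theta|\le\lambda$, is $0$ for $|\theta|\ge2\lambda$, and is linear in between.
  Let $c_k$ be the Fourier coefficients of $\phi(\theta)=(\eu^{2\pi i\theta}-1)\omega(\theta)$.
  They are real because $\phi(-\theta)=\overline{\phi(\theta)}$.
  We have $|\phi|\le4\pi\lambda$ and $|\phi'|\le6\pi$, and the support of $\phi$ has length $4\lambda$.
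  By Parseval's identity, $\sum c_k^2\le C\lambda^3$ and $\sum k^2c_k^2\le C\lambda$.
  By the Cauchy--Schwarz inequality,
  \[
    \sum_k|c_k|\le\Big(\sum_{|k|\le1/\lambda}1\Big)^{1/2}\Big(\sum_k c_k^2\Big)^{1/2}
    +\Big(\sum_{|k|>1/\lambda}k^{-2}\Big)^{1/2}\Big(\sum_k k^2c_k^2\Big)^{1/2}\le C\lambda . \qedhere
  \]
\end{proof}

\subsection{Vector-Valued Functions}

The following lemma is the only place where we use the assumption on $Y$.

\begin{lemma}\label{lem:transfer}
  Let $\Gamma$ be convolution with a real signed measure on $\T$ that has total variation at most $M$ and Fourier coefficients of modulus at most $M\eta$.
  Then $\|\Gamma\|\le\eu M\eta^{2/q}$.
\end{lemma}
\begin{proof}
  In case (i), let $d=\dim Y$.
  The triangle inequality gives $\|\Gamma\|\le M$.
  For the Euclidean norm from John's theorem, Parseval's identity bounds the operator norm by $M\eta$, and so $\|\Gamma\|\le\sqrt d\,M\eta$.
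  Now use $\min\{1,\sqrt d\,\eta\}\le(\sqrt d\,\eta)^{2/q}\le\eu\,\eta^{2/q}$.

  In case (ii), consider $\Gamma$ on scalar functions.
  It has norm at most $M\eta$ on $L_2(\T)$ and at most $M$ on $L_\infty(\T)$, and thus at most $M\eta^{2/q}$ on $L_q(\T)$.
  By Fubini's theorem, the same bound holds for functions with values in $L_q$.
\end{proof}

\begin{lemma}\label{lem:decay}
  Let $\tau_j:=4^jq/N$.
  Then $\|(U-\Id)P_{\tau_j}\|\le C3^{-j}$ for all integers $j\ge0$.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:bernstein} with $\lambda=3^{-j}/4$, and let $V=\sum_kc_kU^k$.
  Write
  \[
    (U-\Id)P_{\tau_j}=VP_{\tau_j}+\Gamma,\qquad\text{where }\Gamma=(U-\Id-V)P_{\tau_j}.
  \]
  The first term has norm at most $\sum|c_k|\le C\lambda$, because $U$ is an isometry and $P_{\tau_j}$ is an average of isometries.
  The operator $\Gamma$ is convolution with a real signed measure of total variation at most $M=2+\sum|c_k|\le C$.
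  It annihilates $\chi_w$ when $|\theta_w|\le\lambda$.
  By Lemma~\ref{lem:damping}, it multiplies every other character by a number of modulus at most $M\exp(-\pi^2\tau_jN\lambda)$.
  So, Lemma~\ref{lem:transfer} gives
  \[
    \|\Gamma\|\le\eu M\exp\Big(-\frac{\pi^2}{2}\Big(\frac43\Big)^j\Big)\le\eu M3^{-j},
  \]
  where the last step uses $(4/3)^j\ge j/3$ and $\pi^2/6>\ln3$.
\end{proof}

We can now prove the main estimate.
The additive term in its hypothesis leaves room to round the diagrams to a grid.

\begin{theorem}\label{thm:torus}
  Let $f:\Omega\to Y$ be measurable and $\Lambda$-periodic, and suppose that
  \[
    \|f(x)-f(x')\|\le\|x-x'\|_*+N^{-1/2}\qquad\text{for all }x,x'\in\Omega .
  \]
  Then,
  \[
    \Big(\E_{x\in\T}\|f(x+\eone)-f(x)\|^r\Big)^{1/r}\le C\sqrt{\frac{q\log N}{N}} .
  \]
\end{theorem}
\begin{proof}
  The restriction of $f$ to $H$ is a bounded function on $\T$.
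  Because $\|\one/N\|_*=N^{-1/2}$, we have $\|f(x+\eone)-Uf(x)\|\le2N^{-1/2}$ for all $x\in H$.
  So, it suffices to bound $\|(U-\Id)f\|_r$.

  For each of the $2N-1$ blocks $I$, the variable $g(I)/\sqrt{|I|}$ is a centered Gaussian of variance at most $1$.
  Therefore $\E\|g\|_*\le\sqrt{2\ln(4N)}$, and for all $\tau\ge1/N$,
  \begin{equation}\label{eq:smooth}
    \|f-P_\tau f\|_r\le\sqrt\tau\;\E\|g\|_*+N^{-1/2}\le C\sqrt{\tau\log N}.
  \end{equation}
  Since $\tau_{j+1}=\tau_j+3\tau_j$, for every $m$ we have the telescoping sum
  \[
    f=(f-P_{\tau_0}f)+\sum_{j=0}^{m-1}P_{\tau_j}(f-P_{3\tau_j}f)+P_{\tau_m}f .
  \]
  Apply $U-\Id$ to each term.
  By \eqref{eq:smooth}, Lemma~\ref{lem:decay}, and the bound $\|U-\Id\|\le2$,
  \[
    \|(U-\Id)f\|_r\le C\sqrt{\tau_0\log N}\,\Big(1+\sum_{j=0}^{m-1}3^{-j}2^j\Big)+C3^{-m}\|f\|_r .
  \]
  The theorem follows by letting $m\to\infty$, because $\tau_0=q/N$.
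\end{proof}

\section{Lower Bounds for Every Norm}
\label{sec:lower}

We now combine the two preceding sections.
Note the order of the quantifiers below: the random pair is fixed before the space and the map are chosen.

\begin{theorem}\label{thm:lower}
  For every $n\ge88$, there are a number $\rho>0$ and a random pair $(A,B)$ of diagrams in $\DD_{n,n^2}$ with the following properties.
  The diagram $B$ is always obtained from $A$ by moving one point, and $\dB(A,B)\ge\rho$.
  For every $q\ge2$, every $Y$ and $r$ as in (i) or (ii), and every stable map $F:\DD_{n,n^2}\to Y$,
  \[
    \big(\E\|F(A)-F(B)\|^r\big)^{1/r}\le C\rho\,\sqrt{\frac qn}\,\log n .
  \]
\end{theorem}
\begin{proof}
  Let $N$ be the largest power of two with $2N\log_2N+5N\le n$.
  Then $N\ge8$ and $N=\Theta(n/\log n)$.
  Let $\hat D(x)$ be obtained from $D(x)$ by multiplying all coordinates by $N$ and rounding them down.
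  Rounding moves each point by less than $1$, so all points stay above the diagonal.
  The coordinates are at most $25N^{3/2}\le n^2$, and so $\hat D(x)\in\DD_{n,n^2}$ by~\eqref{eq:count}.

  Choose $x$ uniformly in $\T$, and let $A=\hat D(x)$ and $B=\hat D(x+\eone)$.
  By Lemma~\ref{lem:diagrams}, these are well defined, they differ in one point, and $\dB(A,B)\ge N/2-2\ge\rho:=N/4$.
  The same lemma gives
  \[
    \dB(\hat D(x),\hat D(x'))\le18N\|x-x'\|_*+2\qquad\text{for all }x,x'\in\Omega.
  \]
  So, Theorem~\ref{thm:torus} applies to $f(x)=F(\hat D(x))/(18N)$.
  It bounds the left side of the claim by $C\rho\sqrt{q\log N/N}$, which is at most $C\rho\sqrt{q/n}\,\log n$.
\end{proof}

\begin{corollary}\label{cor:distortion}
  Every map from $\DD_{n,\Delta}$ to a normed space of dimension $d\ge2$ has distortion at least
  \[
    \frac{c}{\log n}\sqrt{\frac n{\log d}} .
  \]
  Every map to an $L_q$ space with $q\ge2$ has distortion at least $c\sqrt{n/q}\,/\log n$.
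  For the metric $W_p$ with $p>2$, both bounds hold with $\sqrt n$ replaced by $n^{1/2-1/p}$.
\end{corollary}
\begin{proof}
  A stable map with distortion $K$ satisfies $\|F(A)-F(B)\|\ge\rho/K$ on every pair from Theorem~\ref{thm:lower}.
  The first claim is case (i) of that theorem with $q=\max\{2,\ln d\}$, and the second is case (ii).
  By~\eqref{eq:wp}, a map with distortion $K$ for $W_p$ has distortion at most $(2n)^{1/p}K$ for $\dB$.
\end{proof}

\paragraph*{Pruning a Search}

A stable real-valued feature $\varphi$ certifies that $\dB(A,B)\ge|\varphi(A)-\varphi(B)|$.
Examples are the bottleneck distance to a fixed pivot diagram and the value of a landscape at a fixed point.
Each such certificate almost always fails.

\begin{corollary}\label{cor:pruning}
  For the pair $(A,B)$ of Theorem~\ref{thm:lower}, every stable $\varphi:\DD_{n,n^2}\to\R$, and every $K\ge1$,
  \[
    \Pr\Big[\,|\varphi(A)-\varphi(B)|\ge\frac{\dB(A,B)}{K}\Big]\le\exp\Big(2-\frac{cn}{K^2\log^2n}\Big).
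  \]
\end{corollary}
\begin{proof}
  Let $C$ be the constant of Theorem~\ref{thm:lower}, and let $q=n/(\eu CK\log n)^2$.
  We show that the probability is at most $\eu^{2-q}$, which is trivial if $q<2$.
  Otherwise, apply case (ii), viewing $\R$ as an $L_q$ space.
  It gives $\E|\varphi(A)-\varphi(B)|^q\le(\rho/(\eu K))^q$, and Markov's inequality bounds the probability by $\eu^{-q}$.
\end{proof}

\paragraph*{Point Clouds}

All of the diagrams $\hat D(x)$ have the same number of points, and the matchings in Lemma~\ref{lem:diagrams}(a) do not use the diagonal.
So, the results of this section also hold for planar multisets of a fixed size under the ordinary bottleneck matching distance.
The isometry given by sorting on the line therefore has no low-distortion analogue in the plane with polynomially many coordinates.

\section{Nearly Optimal Vectorizations}
\label{sec:upper}

In this section, we show that the bound of Corollary~\ref{cor:distortion} for $\dB$ is tight up to logarithmic factors.
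At each scale, we replace a diagram by the distribution of a random rounding of it.
The $q$th root of this distribution is a unit vector in $\ell_q$, and we then reduce the dimension of these vectors.

Let $q$ be an even integer with $4\le q\le n$, and let
\[
  K_q:=70\sqrt{n/q}\,\ln q .
\]

\subsection{Random Roundings}

Let $u(z):=\max\{0,1-\eu^{|z|}/q\}$, which vanishes for $|z|\ge\ln q$.
For $z\in\R^{4n}$, let $\Psi(z):=\prod_i\big(u(z_i)/\|u\|_{L_q}\big)$.
Then $\Psi^q$ is the density of a random vector $Z$ with independent, identically distributed coordinates.
A moment calculation, given in Appendix~\ref{sec:moments}, shows that for all $v\in\R^{4n}$,
\begin{equation}\label{eq:shift}
  \|\Psi(\cdot+v)-\Psi\|_{L_q}\le70\sqrt{n/q}\;\|v\|_\infty .
\end{equation}

Fix a scale $R>0$.
Given $A\in\DD_{n,\Delta}$, take a listing $a$ of length $2n$ and view it as a vector in $\R^{4n}$.
Add $(R/\ln q)Z$ to it, round every coordinate down to a multiple of $R$, and delete all points with $z_2-z_1\le4R$.
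Let $\mu_{A,R}$ be the distribution of the resulting PD.
Each coordinate moves by at most $2R$, so the diagonal points of the listing are always deleted.
It follows that $\mu_{A,R}$ has finite support and does not depend on the choice of listing.

\begin{lemma}\label{lem:rounding}
  Let $A,B\in\DD_{n,\Delta}$.
  \begin{enumerate}
    \item[(a)] If $\dB(A,B)>8R$, then $\mu_{A,R}$ and $\mu_{B,R}$ have disjoint supports.
    \item[(b)] We have $\|\mu_{A,R}^{1/q}-\mu_{B,R}^{1/q}\|_q\le K_q\,\dB(A,B)/R$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A point that is kept moves by at most $2R$.
  A point that is deleted started with $z_2-z_1\le8R$, and hence within $4R$ of the diagonal.
  So, every diagram in the support of $\mu_{A,R}$ is within $4R$ of $A$, and (a) follows from the triangle inequality.

  For (b), choose listings with $\|a-b\|_\infty=\dB(A,B)$, and let $\beta=R/\ln q$.
  The output is a fixed function of the vector $a/\beta+Z$, which has density $\Psi(\cdot-a/\beta)^q$.
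  Let $E_X\subseteq\R^{4n}$ be the set on which this function takes the value $X$.
  Then $\mu_{A,R}(X)^{1/q}=\|\Psi(\cdot-a/\beta)\|_{L_q(E_X)}$, and likewise for $B$.
  By the triangle inequality in $L_q(E_X)$,
  \[
    \big|\mu_{A,R}(X)^{1/q}-\mu_{B,R}(X)^{1/q}\big|\le\|\Psi(\cdot-a/\beta)-\Psi(\cdot-b/\beta)\|_{L_q(E_X)} .
  \]
  Sum the $q$th powers over the disjoint sets $E_X$ and apply~\eqref{eq:shift} with $v=(a-b)/\beta$.
\end{proof}

\subsection{Reducing the Dimension}

We do not need to preserve all distances in $\ell_q$.
It is enough to keep disjointly supported vectors apart, and we are free to change the norm.

\begin{lemma}\label{lem:reduction}
  Let $\mathcal V$ be a set of at most $M$ nonnegative, finitely supported unit vectors in $\ell_q$, where $M\ge2$.
  There is a map $G$ from $\mathcal V$ to a normed space of dimension $O(3^q\log M)$ such that $\|G(a)-G(b)\|\le2\|a-b\|_q$ for all $a,b\in\mathcal V$, and $\|G(a)-G(b)\|\ge1/10$ whenever $a$ and $b$ have disjoint supports.
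\end{lemma}
\begin{proof}
  For $j\in\Z$, let $\psi_j(y)=\max\{0,2^j-|y-2^{j+1}|\}$.
  This function is $1$-Lipschitz and is positive exactly on $(2^j,3\cdot2^j)$.
  So, at most two of the $\psi_j$ are nonzero at any point.
  For $y>0$, let $j(y)$ be the integer with $5/4\le y/2^{j(y)}<5/2$.
  Then $\psi_{j(y)}(y)\ge y/5$.

  Define finitely supported vectors, indexed by a coordinate $X$ and an integer $j$, by
  \[
    \Phi(b)_{X,j}:=2^{j(q/2-1)}\psi_j(b_X),\qquad
    \alpha(a)_{X,j}:=\begin{cases}2^{-j(q/2-1)}a_X^{q-1}&\text{if }a_X>0\text{ and }j=j(a_X),\\0&\text{otherwise.}\end{cases}
  \]
  Their inner product is
  \[
    \langle\alpha(a),\Phi(b)\rangle=\sum_{X:\,a_X>0}a_X^{q-1}\psi_{j(a_X)}(b_X).
  \]
  It is at least $1/5$ if $b=a$, and it is $0$ if the supports are disjoint.
  By H\"older's inequality, it is a $1$-Lipschitz function of $b\in\ell_q$.

  Next, we bound the Euclidean norms.
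  We have $\|\alpha(a)\|_2^2=\sum_Xa_X^q\,(a_X/2^{j(a_X)})^{q-2}\le3^q$.
  For each $X$, at most four indices $j$ contribute to $\Phi(b)-\Phi(b')$, and each has $2^j\le\max\{b_X,b'_X\}$.
  So, by H\"older's inequality,
  \[
    \|\Phi(b)-\Phi(b')\|_2^2\le4\sum_X\max\{b_X,b'_X\}^{q-2}|b_X-b'_X|^2\le8\|b-b'\|_q^2 .
  \]

  Apply the Johnson--Lindenstrauss lemma with $\e=3^{-q/2}/60$ to all of the vectors $\alpha(a)$ and $\Phi(b)-\Phi(b')$.
  This gives a linear map $\Pi$ into $\R^k$, where $k=O(3^q\log M)$, that changes each inner product $\langle\alpha(a),\Phi(b)-\Phi(b')\rangle$ by at most $\|b-b'\|_q/20$.
  Let
  \[
    G(b):=\big(\langle\Pi\alpha(a),\Pi\Phi(b)\rangle\big)_{a\in\mathcal V},
  \]
  with the sup norm.
  These vectors lie in a linear image of $\R^k$, which we take as the target space.
  Every coordinate of $G$ is $(1+1/20)$-Lipschitz.
  If $a$ and $b$ have disjoint supports, then coordinate $a$ of $G(a)-G(b)$ is at least $1/5-2/20=1/10$.
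\end{proof}

\begin{theorem}\label{thm:upper}
  For every even $q$ with $4\le q\le n$, the space $\DD_{n,\Delta}$ maps with distortion at most $320K_q$ into a normed space of dimension $O(3^qn\log^2\Delta)$.
  In particular, if $(Cn\log^2\Delta)^2\le d\le2^n$, then it maps into a normed space of dimension at most $d$ with distortion
  \[
    O\Big(\sqrt{\frac n{\log d}}\,\log\log d\Big).
  \]
\end{theorem}
\begin{proof}
  Let $R$ range over the powers of two between $1/32$ and $\Delta$.
  For each $R$, let $G_R$ be the map given by Lemma~\ref{lem:reduction} for the vectors $\mu_{A,R}^{1/q}$, with $M=(\Delta+1)^{2n}$.
  Define
  \[
    F(A):=\Big(\frac R{2K_q}\,G_R\big(\mu_{A,R}^{1/q}\big)\Big)_R ,
  \]
  and use the maximum of the norms of the $O(\log\Delta)$ components.
  The dimension is as claimed, and $F$ is stable by Lemma~\ref{lem:rounding}(b).
  If $A\ne B$, then some scale satisfies $8R<\dB(A,B)\le16R$.
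  By Lemma~\ref{lem:rounding}(a), that component of $F(A)-F(B)$ has norm at least $R/(20K_q)\ge\dB(A,B)/(320K_q)$.
  For the last statement, let $q$ be the largest even integer with $3^q\le\sqrt d$.
\end{proof}

Without the dimension reduction, the same argument shows that $A\mapsto(R\,\mu_{A,R}^{1/q})_R$ maps $\DD_{n,\Delta}$ into $\ell_q$ with distortion $O(K_q\log^{1/q}\Delta)$.
So, for these $q$, the $L_q$ bound for $\dB$ in Corollary~\ref{cor:distortion} is also tight up to logarithmic factors.

\section{Sketches with Relative Error}
\label{sec:sketches}

The vectorization above records information about a whole distribution of roundings.
If we allow a small probability of error, it is enough to record a hash of one sample.

A \emph{$K$-approximate sketch} consists of an encoder and a decoder that share a source of randomness.
The encoder maps a diagram $A$ to a bit string.
The decoder receives this string and a query diagram $B$.
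For every $A$ and $B$, with probability at least $3/4$, it must return a number between $\dB(A,B)$ and $K\dB(A,B)$.
We count only the length of the string.

\begin{theorem}\label{thm:sketch}
  For every $K\ge1$, there is a $K$-approximate sketch for $\DD_{n,\Delta}$ of length
  \[
    O\Big(\Big(\frac{n\log^2n}{K^2}+\log\log\Delta\Big)\log\Delta\Big).
  \]
  For $K\le\sqrt n$, every such sketch has length $\Omega(n/K^2)$.
\end{theorem}
\begin{proof}
  Let $q$ be the least even integer that is at least $4$ and at least $n(4480\ln n/K)^2$.
  If $q>n$, then we store $A$ exactly in $O(n\log\Delta)$ bits.
  Otherwise, $64K_q\le K$.
  The scales $R$ will be the powers of two between $1/32$ and $4K_q\Delta$.
  There are $k=O(\log\Delta)$ of them.

  For each scale and each possible rounding $X$ at that scale, the shared randomness provides an exponential variable $\xi_X$ of mean $1$ and a uniform label of $q+\lceil\log_2k\rceil+5$ bits, all independent.
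  At scale $R$, the encoder stores the label of the rounding $X^*$ that minimizes $\xi_X/\mu_{A,R}(X)$.
  Then $X^*$ has distribution $\mu_{A,R}$, and the minimum is exponential with mean $1$.
  The decoder forms the list of all $X$ with $\xi_X\le3\cdot2^q\mu_{B,R}(X)$, which has expected size at most $3\cdot2^q$.
  It \emph{accepts} $R$ if some member of the list has the stored label.

  Let $\delta=\dB(A,B)$.
  If $8R<\delta$, then $X^*$ is not on the list, by Lemma~\ref{lem:rounding}(a).
  So, $R$ is accepted only through a collision of labels, which has probability at most $3/(32k)$.
  Now let $R$ be the smallest scale with $R\ge4K_q\delta$.
  Any $X$ with $\mu_{B,R}(X)<2^{-q}\mu_{A,R}(X)$ satisfies
  \[
    \mu_{A,R}(X)\le2^q\big|\mu_{A,R}(X)^{1/q}-\mu_{B,R}(X)^{1/q}\big|^q .
  \]
  By Lemma~\ref{lem:rounding}(b), the probability that $X^*$ is of this kind is at most $2^q4^{-q}\le1/16$.
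  The probability that $\xi_{X^*}>3\mu_{A,R}(X^*)$ is $\eu^{-3}<1/16$.
  If neither event occurs, then $X^*$ is on the list and $R$ is accepted.

  Let $R^*$ be the smallest accepted scale.
  The decoder returns $0$ if $R^*=1/32$, and it returns $8R^*$ otherwise.
  With probability at least $1-3/32-1/8>3/4$, none of the failures above occurs.
  In that case, $\delta=0$ gives $R^*=1/32$, and $\delta\ge1/2$ gives $\delta\le8R^*\le64K_q\delta$.
  So, the answer is correct.

  The lower bound is a direct reduction.
  Bar-Yossef et al.~\cite{bjks} show that two parties holding $x,y\in\{0,\ldots,m\}^n$ need $\Omega(n/m^2)$ bits of communication to distinguish $\|x-y\|_\infty\le1$ from $\|x-y\|_\infty\ge m$ with bounded error.
  Their bound is on information cost, so it allows shared randomness.
  Take $m=\lfloor K\rfloor+1$, and map $x$ to the diagram $\{(3mi+x_i,\Delta):1\le i\le n\}\in\DD_{n,\Delta}$.
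  These points are at distance at least $m$ from the diagonal and from points with a different index.
  So, the map is an isometry, and a $K$-approximate sketch solves the communication problem.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusion}

We have shown that no choice of features and no choice of norm gives a faithful vectorization of persistence diagrams in polynomial dimension.
Distortion $K$ requires roughly $\exp(n/K^2)$ coordinates and, apart from polynomial factors, roughly that many suffice.
A randomized sketch with the same accuracy needs only about $n/K^2$ bits.
The lower bound concerns maps that are stable on all of $\DD_{n,n^2}$, or at least on our family $\hat D(x)$.
It does not restrict search structures that adapt to a given small collection of diagrams.

A factor of $\log n\log\log d$ remains between our bounds.
The target in Theorem~\ref{thm:upper} is a specially constructed norm, and the tradeoff for $\ell_\infty^d$ itself may be worse.
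Our upper bounds concern dimension and length only, and it would be useful to have versions that can be evaluated in polynomial time.
Finally, the decoder in Theorem~\ref{thm:sketch} sees the whole query diagram.
We do not know whether the same length suffices when both diagrams are sketched.

\appendix

\section{Moment Analysis}
\label{sec:moments}

Here we prove~\eqref{eq:shift}.
Recall that $q$ is even and $4\le q\le n$.
The function $\Psi$ is Lipschitz and has compact support, so $\|\Psi(\cdot+v)-\Psi\|_{L_q}\le\|\partial_v\Psi\|_{L_q}$.
The derivative vanishes almost everywhere on the set where $\Psi=0$.
Therefore,
\[
  \|\partial_v\Psi\|_{L_q}^q=\E\Big(\sum_{i=1}^{4n}v_i\zeta_i\Big)^q,
  \qquad\text{where }\zeta_i:=\frac{u'(Z_i)}{u(Z_i)} .
\]
The variables $\zeta_i$ are independent and symmetric.

Let $y=\eu^{|Z_i|}/q$, so that $|\zeta_i|=y/(1-y)$.
The density of $y$ on $[1/q,1)$ is proportional to $(1-y)^q/y$, and the normalizing integral is at least
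\[
  \int_{1/q}^{2/q}\frac{(1-y)^q}{y}\,dy\ge\Big(1-\frac2q\Big)^q\ln2\ge\frac{\ln2}{16}>\frac1{24} .
\]
So, for $2\le j\le q$,
\[
  \E|\zeta_i|^j\le24\int_0^1y^{j-1}(1-y)^{q-j}\,dy=24\,\frac{(j-1)!\,(q-j)!}{q!}\le j!\,\Big(\frac{5\eu}q\Big)^j .
\]
The last step uses $24\le5^j$ and $q!/(q-j)!\ge(q!)^{j/q}\ge(q/\eu)^j$.

Now expand the $q$th power by the multinomial theorem.
By symmetry, only the terms whose exponents are all even have nonzero expectation.
By the moment bound, each such term is at most $q!\,(5\eu/q)^q\|v\|_\infty^q\le(5\eu\|v\|_\infty)^q$.
The number of these terms is
\[
  \binom{4n+q/2-1}{q/2}\le\Big(\frac{9\eu n}{q}\Big)^{q/2}.
\]
It follows that $\|\partial_v\Psi\|_{L_q}\le15\,\eu^{3/2}\sqrt{n/q}\;\|v\|_\infty\le70\sqrt{n/q}\;\|v\|_\infty$, which proves~\eqref{eq:shift}.

\end{document}
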